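\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tos}{\xrightarrow{s}}
\newcommand{\tosr}{\xrightarrow{s.r.}}
\newcommand{\tow}{\rightharpoonup}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\VV}{\mathfrak{V}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
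\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{Necessary and sufficient conditions for the uniform approximation of families of self-adjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which one-parameter families of self-adjoint operators, continuous only in the strong resolvent sense, admit continuous finite-dimensional self-adjoint approximations whose spectra converge uniformly in the parameter. Such approximations exist if and only if the spectrum varies continuously. They can reproduce multiplicities if and only if the eigenvalues are also stable, and one further condition decides whether they can be Galerkin approximations. No holomorphy, compactness or spectral gap is assumed, and the essential spectrum is included. This settles in general a problem of Ben-Artzi and Holding, who treated the discrete spectrum of relatively compact perturbations of holomorphic families. The main tool is a Weyl--von Neumann theorem for strongly continuous paths.
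\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}
We study the approximation of a family of self-adjoint operators by continuous families of Hermitian matrices. Our starting point is a question of Ben-Artzi and Holding \cite[Problem 1]{BH}.

\begin{problem}\label{prob}
On $L^2(\R^d)\oplus L^2(\R^d)$ let
\begin{equation}\label{eq:model}
\cM^\lambda=\cA+\cK^\lambda,\qquad
\cA=\begin{bmatrix}-\Delta+1&0\\0&\Delta-1\end{bmatrix},\qquad\lambda\in[0,1],
\end{equation}
with $\cK^\lambda$ bounded, self-adjoint and strongly continuous in $\lambda$. Can one construct explicit self-adjoint approximations of finite dimension whose spectra converge to that of $\cM^\lambda$ locally in $(-1,1)$ and uniformly in $\lambda$?
\end{problem}

The question comes from the stability theory of plasmas \cite{BH2}, where one looks for a value of $\lambda$ at which $\cM^\lambda$ has a kernel by following the eigenvalues of the approximations across zero. For this the approximations must be continuous in $\lambda$.

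The main theorem of \cite{BH} gives a positive answer for families $\diag(\cA_+^\lambda,-\cA_-^\lambda)+\cK^\lambda$ under the following further hypotheses. The operators $\cA_\pm^\lambda>1$ are holomorphic of type (B). There is one relatively compact operator $\cP$ with $\cK^\lambda=\cK^\lambda\cP$ for all $\lambda$. Finally, there is an auxiliary holomorphic family $\cW^\lambda$ such that adding $\varepsilon\cW^\lambda$ makes the resolvent compact. The spectrum in $(-1,1)$, which is then discrete, is recovered from two successive limits, $n\to\infty$ and $\varepsilon\to0$. We replace these hypotheses by conditions that are necessary and sufficient, for arbitrary families and arbitrary spectral intervals, and we use a single limit.

\subsection{The main result}
We begin with notation. Throughout, $\HH$ is a separable complex Hilbert space of infinite dimension, with inner product linear in the first argument. Strong and strong resolvent convergence are written $\tos$ and $\tosr$, and $\norm{\cdot}_p$ is the Schatten norm. For a self-adjoint operator $\cS$ and $X\subset\R$, let $N(\cS,X)$ be the number of points of $\spec(\cS)$ in $X$, counted with multiplicity, \emph{each point of the essential spectrum having infinite multiplicity}. For open $X$ this is the rank of the spectral projection. The open $\delta$-neighbourhood of an interval $I$ is $I_\delta$.

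A \emph{field} is a continuous map $\lambda\mapsto u^\lambda\in\HH$, defined on $[0,1]$ unless stated otherwise. A \emph{frame} is a finite list of fields which is orthonormal for every $\lambda$. We identify it with a continuous family of isometries $\cV^\lambda:\C^k\to\HH$. A \emph{continuous basis} is a sequence of fields which is an orthonormal basis for every $\lambda$. A formula in which $\lambda$ is omitted holds for every $\lambda$.

Let $\{\cM^\lambda\}_{\lambda\in[0,1]}$ be any family of self-adjoint operators in $\HH$ that is continuous in the strong resolvent sense, and let $J\subset\R$ be a non-empty open interval, bounded or not. We consider three conditions.

\medskip
\textbf{i) Continuity of the spectrum:} $\lambda\mapsto\min\{1,N(\cM^\lambda,I)\}$ is upper semi-continuous for every compact interval $I\subset J$.

\medskip
\textbf{ii) Stability:} $\lambda\mapsto N(\cM^\lambda,I)$ is upper semi-continuous for every compact interval $I\subset J$.

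\medskip
\textbf{iii) Stability on half-lines:} $\lambda\mapsto N(\cM^\lambda,I)$ is upper semi-continuous for every closed half-line $I$ whose endpoint lies in $J$.

\medskip
Lower semi-continuity on open sets is automatic (Lemma \ref{lem:src}). So (i) says that the spectrum in $J$ is continuous as a set, and (ii) adds that isolated eigenvalues keep their total multiplicity, which is stability in the sense of Kato \cite[VIII.\S1.4]{Kato}. Norm resolvent continuity implies (ii) for $J=\R$ \cite[Theorem VIII.23]{RS}. Condition (iii) is empty if every $\cM^\lambda$ is unbounded above and below, as in \eqref{eq:model}.

\begin{definition}
An \emph{approximation} of $\cM^\lambda$ is a sequence of families of self-adjoint operators $\cM_n^\lambda$, acting in finite-dimensional subspaces $\HH_n^\lambda\subset\HH$ with orthogonal projections $\cG_n^\lambda$, with two properties. Each $\HH_n$ is spanned by a frame in which the matrix of $\cM_n^\lambda$ is continuous in $\lambda$, and
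\begin{equation}\label{eq:consistent}
\lim_{n\to\infty}\sup_\lambda\norm{(\cM_n^\lambda+i)^{-1}\cG_n^\lambda u-(\cM^\lambda+i)^{-1}u}=0\qquad\text{for all }u\in\HH.
\end{equation}
It is a \emph{Galerkin approximation} if $\HH_n^\lambda$ lies in the domain of $\cM^\lambda$ and $\cM_n^\lambda=\cG_n^\lambda\cM^\lambda|_{\HH_n^\lambda}$.
\end{definition}

\paragraph{Goal.} Given $m\in\N$, we ask that for every compact interval $I\subset J$ and every $\delta>0$ there be an $n_0$ such that, for all $n\ge n_0$ and all $\lambda\in[0,1]$,
\begin{align}
\min\{m,N(\cM_n^\lambda,I)\}&\le N(\cM^\lambda,I_\delta),\label{eq:upper}\\
\min\{m,N(\cM^\lambda,I)\}&\le N(\cM_n^\lambda,I_\delta).\label{eq:lower}
\end{align}
If this holds for $m=1$, the spectra \emph{converge uniformly in $J$}. Equivalently, on compact subsets of $J$ every point of either spectrum is within $o(1)$ of the other spectrum, uniformly in $\lambda$. If it holds for every $m\in\N$, they converge uniformly in $J$ \emph{with multiplicity}.

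\begin{theorem}\label{thm:main}
Let $\cM^\lambda$ and $J$ be as above.
\begin{enumerate}[(a)]
\item There is an approximation whose spectra converge uniformly in $J$ if and only if (i) holds.
\item There is an approximation whose spectra converge uniformly in $J$ with multiplicity if and only if (ii) holds.
\item There is a Galerkin approximation whose spectra converge uniformly in $J$ with multiplicity if and only if (ii) and (iii) hold.
\end{enumerate}
In (c) one can take $\HH_n^\lambda=\spn(b_1^\lambda,\dots,b_n^\lambda)$, for a continuous basis $\{b_k\}$ that spans a core of $\cM^\lambda$ for every $\lambda$. In (a) and (b) one can take $\HH_n^\lambda=\spn(f_1,\dots,f_{q_n})$, for any prescribed orthonormal basis $\{f_j\}$ and suitable $q_n\ge n$. In (b) and (c) these approximations satisfy \eqref{eq:upper} even with $m=\infty$.
\end{theorem}

The proof rests on a parametrised form of the theorem of Weyl, von Neumann and Kuroda \cite{Kuroda}.

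\begin{theorem}\label{thm:wvn}
Let $\{\cT^\lambda\}_{\lambda\in[0,1]}$ be a strongly continuous family of bounded self-adjoint operators satisfying (ii) with $J=\R$, for instance a norm continuous one. Let $1<p<\infty$ and $\varepsilon>0$. There are a continuous basis $\{e_k\}$, continuous real functions $d_k$, and a self-adjoint family $\cC^\lambda$, continuous in $\norm{\cdot}_p$, such that
\[
\norm{\cC^\lambda}_p\le\varepsilon,\qquad(\cT^\lambda-\cC^\lambda)e_k^\lambda=d_k(\lambda)e_k^\lambda\qquad\text{for all }k,\lambda.
\]
\end{theorem}

\paragraph{A Simpler Case: Block Operators.} In the setting of \cite{BH}, and somewhat beyond it, the trial spaces can be written down in advance. Let $\HH=\HH_+\oplus\HH_-$ and
\begin{equation}\label{eq:block}
\cM^\lambda=\begin{bmatrix}\cA_+^\lambda&0\\0&-\cA_-^\lambda\end{bmatrix}+\cK^\lambda,\qquad
\cK^\lambda=\begin{bmatrix}\cK_{++}^\lambda&\cK_{+-}^\lambda\\\cK_{-+}^\lambda&\cK_{--}^\lambda\end{bmatrix}.
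\end{equation}
Here $\cK^\lambda$ is bounded, self-adjoint and strongly continuous, and $\cA_\pm^\lambda\ge1$ are self-adjoint. Their forms $\mathfrak a_\pm^\lambda$ have domains $\VV_\pm$ independent of $\lambda$, normed by $\mathfrak a_\pm^0$, and are norm continuous in $\lambda$ as bounded forms on $\VV_\pm$. We assume only a one-sided compactness of the diagonal blocks:
\begin{equation}\label{eq:onesided}
\lambda_j\to\lambda,\quad u_j\tow0\text{ in }\VV_\pm\quad\Longrightarrow\quad\liminf_{j\to\infty}\,\pm\ip{\cK_{\pm\pm}^{\lambda_j}u_j}{u_j}\ge0.
\end{equation}

\begin{theorem}\label{thm:block}
Let $\HH_{\pm,n}^\lambda\subset\VV_\pm$ be spanned by frames that are continuous in $\VV_\pm$. Suppose that for each $\lambda$ these spaces increase with $n$ and have dense union in $\VV_\pm$. Let $\cM_n^\lambda$ be the operator of the form $\mathfrak a_+^\lambda[u^+]-\mathfrak a_-^\lambda[u^-]+\ip{\cK^\lambda u}{u}$ on $\HH_{+,n}^\lambda\oplus\HH_{-,n}^\lambda$. Then the spectrum of \eqref{eq:block} in $J=(-1,1)$ is discrete and satisfies (ii), and $\cM_n^\lambda$ is an approximation whose spectra converge uniformly in $J$ with multiplicity. If $\HH_-=\{0\}$, the same holds for $J=(-\infty,1)$.
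\end{theorem}

\subsection{Discussion}
For a single operator, Galerkin approximations may have spurious eigenvalues anywhere in the gaps of the essential spectrum; see \cite{DP,LS,BBL}. On the other hand, the Weyl--von Neumann theorem provides a basis in which they have none. This use of quasidiagonality is developed by Brown \cite{Brown} and Hansen \cite{Hansen}, and Theorem \ref{thm:main}(c) carries it over to families. Lewin and S\'er\'e \cite{LS} showed how trial spaces that respect a splitting of $\HH$ avoid pollution. Theorem \ref{thm:block} combines their test vector with the sequential compactness argument of \cite{BH}.

For families, the closest result we know is that of \cite{BH}; bounded families are considered in \cite{KNS}. Beckus and Bellissard \cite{BB} characterise continuity of the spectrum in terms of resolvent norms. The description of stability by weakly null sequences, used in Section \ref{sec:prelim}, is in the spirit of Vock and Hunziker \cite{VH}. Earlier results related to Theorem \ref{thm:wvn} concern matrix-valued functions \cite{Xue} and homogeneous extensions \cite{PPV}, for which the essential spectrum does not move.

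Two difficulties stand in the way of the usual proof of the Weyl--von Neumann theorem. It cuts a vector into spectral pieces, and sharp cuts are not continuous in $\lambda$. We use smooth cuts, and move them with $\lambda$ so that a fixed proportion of the vector is always retained. The pieces then appear and disappear as $\lambda$ varies, while the dimension of a trial space must stay constant. So each piece has to be continued to all of $[0,1]$ as an approximate eigenvector, either merging with the other pieces or avoiding them. Stability is what makes this possible.

\begin{remark}\label{rem:BH}
The families of \cite{BH} satisfy the hypotheses of Theorem \ref{thm:block}. Indeed, holomorphic forms of type (a) are norm continuous on their domain \cite[VII.\S4.2]{Kato}, and $\cP$ is compact on the form domain \cite[\S4]{BH}. Thus any fixed bases of $\VV_\pm$ may be used, and $\varepsilon\cW^\lambda$ is not needed.

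These families are also norm resolvent continuous \cite[\S\S2,5]{BH}, so (ii) holds with $J=\R$. So does (iii), because on each side the $\cM^\lambda$ are either all unbounded or uniformly bounded. Theorem \ref{thm:main}(c) therefore approximates their whole spectrum, and not only the part in $(-1,1)$. For the same reasons it applies with $J=\R$ to $\cA+\cK^\lambda$, for any self-adjoint $\cA$ and any bounded, self-adjoint, norm continuous $\cK^\lambda$.
\end{remark}

\begin{remark}
The theorem of \cite{BH} is phrased using the Hausdorff distance between the sets $(-1,1)\cap\spec(\cdot)$. It has to be read locally, as in Problem \ref{prob}, since an eigenvalue may enter through an endpoint. For example, if $\cA_+^\lambda=2$ on $\C^2$, $\cK_{++}^\lambda=\diag(-2,-2\lambda)$ and the other blocks of $\cK^\lambda$ vanish, this set jumps at $\lambda=1/2$. This is why we use \eqref{eq:upper}--\eqref{eq:lower}.
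\end{remark}

\begin{remark}
Theorem \ref{thm:main} gives no rate of convergence, and its approximations are not given by a closed formula in $\cM^\lambda$. Example \ref{ex:loop} shows that no such formula exists, and that the theorem is false if $[0,1]$ is replaced by a circle or a disc. The obstruction is spectral flow, as it is for the spectral sections of Melrose and Piazza (see \cite{Prokhorova}). For \eqref{eq:model} the approximations can nevertheless be computed from matrix elements (Corollary \ref{cor:problem}).
\end{remark}

Section \ref{sec:prelim} collects the consequences of strong convergence and of stability. In Section \ref{sec:construct} we prove Theorem \ref{thm:wvn} and define the trial spaces. Theorems \ref{thm:main} and \ref{thm:block} are proved in Sections \ref{sec:proof} and \ref{sec:block}, and Section \ref{sec:application} returns to Problem \ref{prob}.

\section{Preliminary results}\label{sec:prelim}
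We use the min--max principle in the following form. The numbers $N(\cS,(t-\delta,t+\delta))$ and $N(\cS,(-\infty,t))$ are the suprema of the dimensions of those subspaces of any given core of $\cS$ on which, respectively,
\begin{equation}\label{eq:minmax}
\norm{(\cS-t)v}^2-\delta^2\norm{v}^2\qquad\text{and}\qquad\ip{(\cS-t)v}{v}
\end{equation}
are negative definite. The analogous statement holds for $(t,\infty)$.

Let $\cS$ be self-adjoint in $\HH$, and let $\cS_j$ be self-adjoint in a closed subspace with orthogonal projection $\cG_j$. We write $\cS_j\tosr\cS$ if $(\cS_j+i)^{-1}\cG_j\tos(\cS+i)^{-1}$. Since $[0,1]$ is compact, \eqref{eq:consistent} says precisely that $\cM_{n_j}^{\lambda_j}\tosr\cM^\lambda$ whenever $n_j\to\infty$ and $\lambda_j\to\lambda$. The next lemma is standard.

\begin{lemma}\label{lem:src}
Suppose that $\cS_j\tosr\cS$.
\begin{enumerate}
\item $f(\cS_j)\cG_j\tos f(\cS)$ for every bounded continuous $f$.
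\item $\liminf_j N(\cS_j,X)\ge N(\cS,X)$ for every open $X\subset\R$.
\item If $u_j\tow u$ and $(\cS_j-t)u_j\to0$ with $t\in\R$, then $u\in\ker(\cS-t)$.
\item If $\cK_j\tos\cK$ are bounded and self-adjoint, then $\cS_j+\cG_j\cK_j\cG_j\tosr\cS+\cK$.
\end{enumerate}
\end{lemma}
\begin{proof}
The hypothesis gives $(1-\cG_j)(\cS+i)^{-1}\tos0$, so $\cG_j\tos1$. Hence $\cS_j\oplus0\to\cS$ in the usual strong resolvent sense. Now (1) is \cite[Theorem VIII.20]{RS}, and (4) reduces to the case $\cG_j=1$, which is the first lemma of \cite[\S3]{BH}. For (2), apply (1) to a function that is non-zero exactly on $X$, and use that rank is lower semi-continuous under strong convergence. For (3), note that $(\cS_j-i)^{-1}u_j-(t-i)^{-1}u_j\to0$. Pairing with a fixed vector and passing to the limit gives $(\cS-i)^{-1}u=(t-i)^{-1}u$.
\end{proof}

\begin{lemma}\label{lem:usc}
Fix $m\in\N$. If $\lambda\mapsto\min\{m,N(\cM^\lambda,I)\}$ is upper semi-continuous for every compact interval $I\subset J$, then every approximation satisfies \eqref{eq:lower}. Conversely, these functions are upper semi-continuous if some approximation satisfies both \eqref{eq:upper} and \eqref{eq:lower}.
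\end{lemma}
\begin{proof}
Suppose that \eqref{eq:lower} fails along $n_j\to\infty$ and $\lambda_j\to\lambda$. By upper semi-continuity and Lemma \ref{lem:src}(2), for large $j$,
\[
\min\{m,N(\cM^{\lambda_j},I)\}\le\min\{m,N(\cM^\lambda,I_\delta)\}\le N(\cM_{n_j}^{\lambda_j},I_\delta),
\]
a contradiction.

For the converse let $k=N(\cM^{\lambda_0},I)<m$. As $I$ contains no essential spectrum, there is $\delta>0$ with $\overline{I_\delta}\subset J$ and $N(\cM^{\lambda_0},I_{2\delta})=k$. Fix a large $n$. By \eqref{eq:upper} we have $N(\cM_n^\lambda,\overline{I_\delta})\le k$ at $\lambda=\lambda_0$, and hence also for nearby $\lambda$, since the eigenvalues of $\cM_n^\lambda$ are continuous. For these $\lambda$, \eqref{eq:lower} gives $N(\cM^\lambda,I)\le k$.
\end{proof}

We now recast stability in a form that survives an induction.

\begin{definition}
A strongly continuous family $\cT^\lambda$ of bounded self-adjoint operators, parametrised by a compact interval, is \emph{tame} if
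\begin{equation}\label{eq:singular}
\lambda_j\to\lambda,\qquad\norm{u_j}=1,\qquad u_j\tow0,\qquad(\cT^{\lambda_j}-t)u_j\to0
\end{equation}
together imply $t\in\spec_{\rm ess}(\cT^\lambda)$.
\end{definition}

\begin{lemma}\label{lem:phi}
Let $\phi:\R\to[0,1]$ be continuous and non-decreasing, and map $J$ homeomorphically onto $(0,1)$. If (ii) and (iii) hold, then $\cT^\lambda=\phi(\cM^\lambda)$ is tame.
\end{lemma}
\begin{proof}
Strong continuity follows from Lemma \ref{lem:src}(1). Suppose that \eqref{eq:singular} holds, so that $t\in[0,1]$, and that $t\notin\spec_{\rm ess}(\cT^\lambda)$. Let $x_1,\dots,x_k$ be an orthonormal basis of $\ker(\cT^\lambda-t)$, where $k\geq0$. For small $\delta$ we have $N(\cT^\lambda,(t-2\delta,t+2\delta))=k$, and $I=\phi^{-1}([t-\delta,t+\delta])$ is either a compact interval in $J$ or a closed half-line with endpoint in $J$. So for large $j$
\[
N(\cT^{\lambda_j},(t-\delta,t+\delta))\le N(\cM^{\lambda_j},I)\le N(\cM^\lambda,I)\le k.
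\]
But the $k+1$ vectors $x_1,\dots,x_k,u_j$ are asymptotically orthonormal, and their images under $\cT^{\lambda_j}-t$ tend to zero. This contradicts the min--max principle.
\end{proof}

In particular the family in Theorem \ref{thm:wvn} is tame. To see this, take for $J$ a bounded interval containing all the spectra, and $\phi$ affine on $J$.

Let $\cV$ be a frame and $\cQ=1-\cV\cV^*$. A norm continuous path of projections is conjugate to a constant one by a norm continuous path of unitaries. We use this to regard the \emph{compression} $\cQ\cT|_{\cQ\HH}$ as a family acting in a fixed Hilbert space.

\begin{lemma}\label{lem:tame}
Let $\cT^\lambda$ be tame.
\begin{enumerate}
\item The map $\lambda\mapsto\spec(\cT^\lambda)$ is continuous in the Hausdorff distance.
\item If $\cC^\lambda$ is self-adjoint, compact and norm continuous, then $\cT^\lambda-\cC^\lambda$ is tame.
\item The compression of $\cT^\lambda$ to the orthogonal complement of a frame is tame.
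\end{enumerate}
\end{lemma}
\begin{proof}
(1) The spectra are uniformly bounded, and lower semi-continuous by Lemma \ref{lem:src}(2). Let $t_j\in\spec(\cT^{\lambda_j})$ with $t_j\to t$ and $\lambda_j\to\lambda$. Choose unit vectors with $(\cT^{\lambda_j}-t)u_j\to0$ and, along a subsequence, $u_j\tow u$. Then $t\in\spec(\cT^\lambda)$, by Lemma \ref{lem:src}(3) if $u\ne0$ and by tameness if $u=0$.

(2) If $u_j\tow0$ and $\lambda_j\to\lambda$ then $\cC^{\lambda_j}u_j\to0$, and $\cC^\lambda$ does not change the essential spectrum.

(3) The family $\cT\cV\cV^*$ is norm continuous and of finite rank, hence so is $\cT-\cQ\cT\cQ$. By (2), $\cQ\cT\cQ$ is tame. It is the direct sum of the compression and a finite-dimensional zero operator, and the claim follows.
\end{proof}

\section{Constructing approximations}\label{sec:construct}
In the first two parts of this section $\cT^\lambda$ is tame and $p\in(1,\infty)$ is fixed. The \emph{residual} of a unit vector $v$ is
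\[
\rho^\lambda(v)=\min_{t\in\R}\norm{(\cT^\lambda-t)v}=\norm{\cT^\lambda v-\ip{\cT^\lambda v}{v}v}.
\]

\subsection{Continuation of approximate eigenvectors}

\begin{lemma}\label{lem:continue}
Let $\cT^\lambda$ be tame on $[\sigma,\tau]$, where $\sigma<\tau$. Let $v_0$ be a unit vector with $\rho^\sigma(v_0)<\delta$, and let $x_1,\dots,x_r$ be orthonormal eigenvectors of $\cT^\tau$, where $r\ge0$. Then there is a unit field $v$ on $[\sigma,\tau]$ with $v^\sigma=v_0$ and $\rho(v)<\delta$, such that $v^\tau$ is either equal to one of the $x_i$ or orthogonal to all of them.
\end{lemma}
\begin{proof}
We first continue the approximate eigenvalue. Let $t_0=\ip{\cT^\sigma v_0}{v_0}$, and choose $s_0\in\spec(\cT^\sigma)$ such that $2\eta:=\delta-|t_0-s_0|>0$. By Lemma \ref{lem:tame}(1) there is a partition $\{\lambda_l\}$ of $[\sigma,\tau]$ such that the spectrum varies by less than $\eta$ on each piece. Choose successively $s_{l+1}\in\spec(\cT^{\lambda_{l+1}})$ with $|s_{l+1}-s_l|<\eta$. Let $s(\lambda)$ interpolate these values linearly, and put $d=s+t_0-s_0$. Then
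\[
d(\sigma)=t_0,\qquad\dist(d(\lambda),\spec(\cT^\lambda))<\delta\quad\text{for all }\lambda.
\]

Consider the Hermitian forms
\[
\mathfrak q^\lambda[y]=\norm{(\cT^\lambda-d(\lambda))y}^2-\delta^2\norm{y}^2,
\]
which are jointly continuous in $(\lambda,y)$, and the cones $\Omega^\lambda=\{y:\mathfrak q^\lambda[y]<0\}$. Each cone is non-empty, and $v_0\in\Omega^\sigma$. Each is also path connected. Indeed, given $y,y'\in\Omega^\lambda$, rotate the phase of $y'$ until $\re\mathfrak q^\lambda[y,y']\le0$; the segment from $y$ to $y'$ then lies in $\Omega^\lambda$. The form $\mathfrak q^\tau$ is the direct sum of its restrictions to $\C x_1,\dots,\C x_r$ and $\{x_1,\dots,x_r\}^\perp$. So $\Omega^\tau$ contains a unit vector $v_1$ which is either one of the $x_i$ or orthogonal to all of them.

By compactness, we can divide $[\sigma,\tau]$ into finitely many closed intervals on each of which some constant vector lies in $\Omega^\lambda$, with $v_0$ used on the first and $v_1$ on the last. At each interior division point $\mu$, join the two constants by a path in $\Omega^\mu$. This path is compact, so it lies in $\Omega^\lambda$ for all $\lambda$ near $\mu$, and we traverse it over a short interval around $\mu$. The result is a field with values in $\Omega^\lambda$ going from $v_0$ to $v_1$. It does not vanish, and we normalise it.
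\end{proof}

An \emph{arc} is a unit field $x$, defined on a compact interval $Y\subset[0,1]$ of positive length, such that $x^\lambda$ is an eigenvector of $\cT^\lambda$ for every $\lambda\in Y$.

\begin{lemma}\label{lem:complete}
Let $x_1,\dots,x_\ell$ be arcs, any two of which are orthogonal wherever both are defined, and let $\delta>0$. Then there is a frame $(v_1,\dots,v_k)$ on $[0,1]$, with $k\le\ell$ and $\rho(v_j)<\delta$ for all $j$, such that each arc is the restriction of some $v_j$.
\end{lemma}
\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being empty. Let $Y_i$ be the interval of $x_i$. We first build a unit field $v$ on $[0,1]$ with $\rho(v)<\delta/2$ which extends $x_1$, and such that
\begin{equation}\label{eq:dichotomy}
\text{for each $i$, either $v=x_i$ on all of $Y_i$, or $v\perp x_i$ on all of $Y_i$.}
\end{equation}

Put $v=x_1$ on $Y_1$. Suppose that $v$ has been extended to the right up to $\sigma<1$, and that $v^\sigma$ is orthogonal to every arc that is defined at $\sigma$ and continues beyond it. This holds at the right end of $Y_1$. Let $\tau$ be the first endpoint of any $Y_i$ after $\sigma$, or $\tau=1$ if there is none. The arcs defined on all of $[\sigma,\tau]$ form a frame of eigenvectors there. Its orthogonal complement contains $v^\sigma$ and reduces $\cT^\lambda$, and the restriction of $\cT^\lambda$ to it is tame by Lemma \ref{lem:tame}(3). Apply Lemma \ref{lem:continue} to this restriction, with $\delta/2$ in place of $\delta$, and with the initial values of the arcs that begin at $\tau$ as the given eigenvectors. This extends $v$ to $[\sigma,\tau]$.

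If $v^\tau$ is orthogonal to all the arcs beginning at $\tau$, our assumption holds at $\tau$. Otherwise $v^\tau=x_i^\tau$ for one of them. We then put $v=x_i$ on $Y_i$, and our assumption holds at the right end of $Y_i$. After finitely many steps we reach $1$. We extend $v$ to the left of $Y_1$ in the same way. An arc that is not followed is orthogonal to $v$ on each of the finitely many stretches that it overlaps in an interval, and so on its whole domain. This proves \eqref{eq:dichotomy}.

Set $v_1=v$. At most $\ell-1$ arcs are orthogonal to $v$, and they are arcs for the compression of $\cT$ to $v^\perp$, which is tame. The induction hypothesis gives $v_2,\dots,v_k\perp v$ whose residuals for the compression are less than $\delta/2$. Their residuals for $\cT$ are larger by at most $|\ip{\cT v_j}{v}|=|\ip{v_j}{\cT v}|\le\rho(v)<\delta/2$.
\end{proof}

\subsection{Diagonalisation}
Below, $\cD$ and $\cD_r$ denote real diagonal matrices depending continuously on $\lambda$. We shall use twice that a continuous function $[0,1]\to\C$ is a uniform limit of nowhere vanishing ones: approximate it by a polygonal path and translate slightly.

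\begin{lemma}\label{lem:round}
For every field $u$ and $\varepsilon>0$ there are a frame $\cV$ and a matrix $\cD$ with
\[
\norm{\cT\cV-\cV\cD}_p\le\varepsilon,\qquad\norm{(1-\cV\cV^*)u}\le\tfrac34\norm{u}+\varepsilon.
\]
\end{lemma}
\begin{proof}
Let $h,\eta>0$, and put $\nu=2+2h^{-1}\sup_\lambda\norm{\cT^\lambda}$. The function $z=\ip{e^{2\pi i\cT/h}u}{u}$ is continuous. Choose a nowhere vanishing continuous $\tilde z$ with $|z-\tilde z|<\eta$, and a continuous real $\theta$ with $e^{2\pi i\theta}=-\tilde z/|\tilde z|$. With $\cS=h^{-1}\cT-\theta$ we have
\[
\ip{\cos(2\pi\cS)u}{u}=\re(e^{-2\pi i\theta}z)<\eta.
\]
For $j\in\mathbb Z$ let $\chi_j(s)=\sin^2(\pi s)$ on $(j,j+1)$ and $\chi_j=0$ elsewhere. Each $y_j=\chi_j(\cS)u$ is a field. Only finitely many are not identically zero, and at most $\nu$ are non-zero at any given $\lambda$. Moreover
\begin{equation}\label{eq:half}
\Big\|u-\sum_jy_j\Big\|^2=\norm{\cos^2(\pi\cS)u}^2\le\ip{\cos^2(\pi\cS)u}{u}\le\tfrac12(\norm{u}^2+\eta).
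\end{equation}

Where $y_j\ne0$, put $x_j=y_j/\norm{y_j}$ and $r_j=\cT x_j-\ip{\cT x_j}{x_j}x_j$. Both vectors lie in the spectral subspace of $\cS$ for $(j,j+1)$, on which $\cT$ has spectrum in an interval of length $h$. So $\norm{r_j}\le h$, and $r_j\perp x_j$. Define
\[
\cC=\sum_j\min\{1,\norm{y_j}/\eta\}\,\big(\ip{\cdot}{x_j}r_j+\ip{\cdot}{r_j}x_j\big),
\]
where a term is zero if $y_j=0$. This family is self-adjoint and norm continuous. Its terms act in mutually orthogonal subspaces, and each has rank at most $2$ and norm at most $h$. Hence $\norm{\cC}_p\le h(2\nu)^{1/p}$. Since $p>1$, we can fix $h$ so that this is at most $\varepsilon/2$.

The family $\cT-\cC$ is tame, and $x_j$ is an eigenvector of it wherever $\norm{y_j}\ge\eta$, because there $\cC x_j=r_j$. For each $j$, cover the compact set $\{\lambda:\norm{y_j^\lambda}\ge2\eta\}$ by finitely many disjoint compact intervals of positive length on which $\norm{y_j}\ge\eta$. The restrictions of the $x_j$ to these intervals are arcs for $\cT-\cC$, orthogonal on overlaps. Let $\ell$ be their number, and apply Lemma \ref{lem:complete} with $\ell\delta\le\varepsilon/2$. We get a frame $\cV=(v_1,\dots,v_k)$, and with $\cD=\diag\ip{(\cT-\cC)v_j}{v_j}$ we have
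\[
\norm{\cT\cV-\cV\cD}_p\le\norm{\cC}_p+\ell\delta\le\varepsilon.
\]
The range of $\cV$ contains every $y_j$ of norm at least $2\eta$. So \eqref{eq:half} gives $\norm{(1-\cV\cV^*)u}\le\frac34\norm{u}+\sqrt\eta+2\eta\nu$. It remains to take $\eta$ small, depending only on $h$ and $\varepsilon$.
\end{proof}

To iterate we need an identity. Let $\cV_1,\cV_2,\dots$ be mutually orthogonal frames, let $\cQ_r=1-\sum_{s\le r}\cV_s\cV_s^*$, and put
\[
\cR_r=\cQ_{r-1}\cT\cV_r-\cV_r\cD_r,\qquad\cC_r=\cR_r\cV_r^*+\cV_r\cR_r^*\cQ_r.
\]
Writing $\cQ_{r-1}=\cV_r\cV_r^*+\cQ_r$, one finds $\cQ_{r-1}\cT\cQ_{r-1}=\cV_r\cD_r\cV_r^*+\cC_r+\cQ_r\cT\cQ_r$. Thus $\cC_r$ is self-adjoint and continuous in $\norm{\cdot}_p$, and
\begin{equation}\label{eq:telescope}
\cT=\sum_{r\le R}(\cV_r\cD_r\cV_r^*+\cC_r)+\cQ_R\cT\cQ_R,\qquad\norm{\cC_r}_p\le2\norm{\cR_r}_p.
\end{equation}

\begin{corollary}\label{cor:capture}
For every field $u$ and $\eta>0$ there are a frame $\cV$ and a matrix $\cD$ with $\norm{\cT\cV-\cV\cD}_p<\eta$ and $\norm{(1-\cV\cV^*)u}<\eta$.
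\end{corollary}
\begin{proof}
For $r=1,\dots,R$, obtain $\cV_r$ and $\cD_r$ from Lemma \ref{lem:round}, applied to the field $\cQ_{r-1}u$ and the compression of $\cT$ to $\cQ_{r-1}\HH$. Let $\cV=(\cV_1,\dots,\cV_R)$ and $\cD=\diag(\cD_1,\dots,\cD_R)$. Then $\norm{\cQ_Ru}\le(3/4)^R\norm{u}+4\varepsilon$, and \eqref{eq:telescope} gives $\norm{\cT\cV-\cV\cD}_p\le2R\varepsilon$. Choose first $R$ and then $\varepsilon$.
\end{proof}

Theorem \ref{thm:wvn} follows from the case $\cB=1$ of the next proposition. The general case is needed to obtain a core.

\begin{proposition}\label{prop:wvn}
Let $\cT^\lambda$ be tame, and let $\cB^\lambda$ be a strongly continuous family of bounded, injective, self-adjoint operators. Then the conclusion of Theorem \ref{thm:wvn} holds with $e_k=\cB y_k$, where the $y_k$ are fields whose span is dense in $\HH$ for every $\lambda$.
\end{proposition}
\begin{proof}
Let $\FF$ be the set of all $\cB y$ with $y$ a field. It is closed under linear combinations with continuous coefficients. It is also uniformly dense among fields, since $\cB^2(\cB^2+\eta)^{-1}u\to u$ uniformly as $\eta\downarrow0$, by Dini's theorem. Let $\{g_r\}$ be a dense sequence in $\HH$. We construct mutually orthogonal frames $\cV_r$, made of fields in $\FF$, and matrices $\cD_r$ with $\norm{\cR_r}_p\le2^{-r-1}\varepsilon$.

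Suppose that $\cV_1,\dots,\cV_{r-1}$ have been chosen, and write $\cQ=\cQ_{r-1}$. Then $\cQ\FF\subset\FF$. Hence every frame in $\cQ\HH$ is a uniform limit of frames in $\cQ\FF$: approximate it in $\FF$, apply $\cQ$, and orthonormalise. In particular there is a unit field $w=\cB y\in\cQ\FF$. Choose a continuous scalar function $\zeta$ such that $\norm{\zeta y}\le1/r$ and $\ip{\cB g_r}{w}+\zeta$ vanishes nowhere. Put $\tilde g_r=g_r+\zeta y$. The field $\cQ\cB\tilde g_r$ has non-zero inner product with $w$, so we may normalise it to a unit field $u\in\cQ\FF$.

Apply Corollary \ref{cor:capture} to $u$ and the compression of $\cT$ to $\cQ\HH$, with $\eta<1$. Since the inequalities are strict, we may take the resulting frame $\cV$ in $\cQ\FF$. Let $u'=\cV\cV^*u/\norm{\cV\cV^*u}$, so that $\norm{u-u'}\le2\eta$, and set
\[
\cV_r=\cV+\ip{\cV\,\cdot\,}{u'}(u-u'),\qquad\cD_r=\cD.
\]
This replaces $u'$ by $u$ and leaves unchanged the part of the range of $\cV$ orthogonal to $u'$. That part is also orthogonal to $u$. So $\cV_r$ is a frame in $\cQ\FF$ whose range contains $u$. As $\norm{\cV_r-\cV}_p\le2\eta$ and $\norm{\cD}\le\norm{\cT}+1$, we have $\norm{\cR_r}_p\le\eta+2\eta(2\norm{\cT}+1)$. For small $\eta$ this is the required bound.

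Let $e_k=\cB y_k$ list the fields of $\cV_1,\cV_2,\dots$, and let $d_k$ list the diagonal entries of $\cD_1,\cD_2,\dots$. For each $\lambda$, the vector $\cB\tilde g_r$ is a finite combination of the $e_k$. Since $\cB$ is injective, $\tilde g_r$ is a finite combination of the $y_k$. The $\tilde g_r$ are dense, so the $y_k$ have dense span. So do the $e_k$, because $\cB$ has dense range. Finally, $\cC=\sum_r\cC_r$ converges uniformly in $\norm{\cdot}_p$, with $\norm{\cC}_p\le\varepsilon$. Applying \eqref{eq:telescope} to $e_k$ and letting $R\to\infty$ gives $(\cT-\cC)e_k=d_ke_k$.
\end{proof}

\subsection{The trial spaces}\label{sec:trial}
Assume (ii) and (iii), and let $\phi$ be as in Lemma \ref{lem:phi}. Apply Proposition \ref{prop:wvn} to
\[
\cT^\lambda=\phi(\cM^\lambda),\qquad\cB^\lambda=(1+(\cM^\lambda)^2)^{-1/4}.
\]
Let $\{b_k\}$ be obtained by the Gram--Schmidt process from the linearly independent fields $\cB e_k=\cB^2y_k$. These lie in the domain of $\cM$. Put
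\begin{equation}\label{eq:trial}
\HH_n=\spn(b_1,\dots,b_n)=\cB\spn(e_1,\dots,e_n),\qquad\cM_n=\cG_n\cM|_{\HH_n}.
\end{equation}

\begin{lemma}\label{lem:galerkin}
The $b_k$ form a continuous basis that spans a core of $\cM^\lambda$ for every $\lambda$, and \eqref{eq:trial} is a Galerkin approximation.
\end{lemma}
\begin{proof}
The operators $(\cM+i)\cB^2$ are unitary and strongly continuous. So each $\cM b_k$ is a field, and the matrix of $\cM_n$ is continuous. Also the increasing spaces $(\cM+i)\HH_n$ have dense union, which is the core property. For $u\in\HH$, the continuous functions $\lambda\mapsto\dist(u,(\cM^\lambda+i)\HH_n^\lambda)$ decrease to zero, uniformly by Dini's theorem. The contractions $(\cM_n+i)^{-1}\cG_n$ and $(\cM+i)^{-1}$ agree on $(\cM+i)\HH_n$, and \eqref{eq:consistent} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We prove necessity first, then sufficiency in (c), and finally deduce sufficiency in (a) and (b) by enlarging the Hilbert space.

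\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{1) Necessity.} The necessity of (i) and (ii) is contained in Lemma \ref{lem:usc}. For (iii), suppose that the spectra of a Galerkin approximation converge uniformly with multiplicity. Let $t\in J$ and $k=N(\cM^{\lambda_0},(-\infty,t])<\infty$. Choose $s>t$ in $J$ such that $(t,s]$ does not meet $\spec(\cM^{\lambda_0})$. By (ii), a fixed neighbourhood of $s$ avoids $\spec(\cM^\lambda)$ for all $\lambda$ in a connected neighbourhood $U$ of $\lambda_0$. By \eqref{eq:upper}, $s\notin\spec(\cM_n^\lambda)$ for all $\lambda\in U$ and large $n$. So $N(\cM_n^\lambda,(-\infty,s))$ is constant on $U$, and by the min--max principle at $\lambda_0$ it is at most $k$. Lemma \ref{lem:src}(2) now gives $N(\cM^\lambda,(-\infty,t])\le k$ on $U$. Half-lines $[t,\infty)$ are treated in the same way.

\emph{2) Sufficiency in (c).} The Galerkin approximation \eqref{eq:trial} satisfies \eqref{eq:lower} for every $m\in\N$, by Lemma \ref{lem:usc}. It satisfies \eqref{eq:upper} with $m=\infty$, by Proposition \ref{prop:nopollution} below.

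\emph{3) Sufficiency in (a) and (b).} Put $m=1$ in case (a) and $m=\infty$ in case (b). By Lemma \ref{lem:usc} we only need an approximation satisfying \eqref{eq:upper}. It is enough to check this for \emph{test pairs} $(I,\delta)$, those for which $\delta$ and the endpoints of $I$ are rational and $\overline{I_\delta}\subset J$. Enumerate the test pairs, and let $\cP_q$ be the projection onto $\spn(f_1,\dots,f_q)$. For each $n$ we shall find $q\ge n$ and a continuous self-adjoint family $\cM_n^\lambda$ on $\cP_q\HH$ which satisfies the inequality \eqref{eq:upper} for the first $n$ test pairs, and
\begin{equation}\label{eq:finite}
\sup_\lambda\norm{(\cM_n^\lambda+i)^{-1}f_j-(\cM^\lambda+i)^{-1}f_j}<1/n\qquad(j\le n).
\end{equation}
This implies \eqref{eq:consistent} and completes the proof.

Choose a bounded interval $(a,b)\subset J$ containing $\overline{I_\delta}$ for these $n$ pairs. Let
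\[
\widehat\cM^\lambda=\begin{cases}(\cM^\lambda\oplus\cM^\lambda\oplus\cdots)\oplus a\oplus b&\text{in case (a)},\\ \cM^\lambda\oplus a\oplus b&\text{in case (b)},\end{cases}
\]
where the scalars $a$ and $b$ each act on a copy of $\ell^2$. It acts in a space $\widehat\HH$ whose first summand is $\HH$. This family is strong resolvent continuous. It satisfies (ii) in $(a,b)$; in case (a) this is because $N(\widehat\cM^\lambda,I)$ is $0$ or $\infty$ according to whether $N(\cM^\lambda,I)$ vanishes or not. It satisfies (iii) in $(a,b)$ because all the counts there are infinite. By step 2 there are a frame $\cV$ in $\widehat\HH$ and a continuous Hermitian matrix $\cZ^\lambda$ such that $\min\{m,N(\cZ,I)\}\le N(\cM,I_\delta)$ for our $n$ pairs, and
\begin{equation}\label{eq:transplant}
\sup_\lambda\norm{\cV(\cZ+i)^{-1}\cV^*f_j-(\cM+i)^{-1}f_j}<1/n\qquad(j\le n).
\end{equation}

For $r\ge n$ let $\cW_r:\widehat\HH\to\HH$ be a unitary operator fixing $f_1,\dots,f_r$. Then $\cW_r^*f_j=f_j$ for $j\le n$, and $\cW_r\to1$ uniformly on the compact sets $\{(\cM^\lambda+i)^{-1}f_j:\lambda\in[0,1]\}$. So for large $r$, \eqref{eq:transplant} remains true with $\cW_r\cV$ in place of $\cV$. It also survives a uniformly small change of the frame. Applying $\cP_q$ with $q$ large and orthonormalising, we may therefore assume that $\cV$ is a frame in $\cP_q\HH$. Then
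\[
\cM_n=\cV\cZ\cV^*+\Lambda(\cP_q-\cV\cV^*)
\]
has the required properties if $\Lambda>b$ is large enough.
\end{proof}

It remains to show that \eqref{eq:trial} has no spurious eigenvalues. The weight $\cB$ reduces this to a comparison of bounded operators.

\begin{proposition}\label{prop:nopollution}
Assume (ii) and (iii). Let $I=[a,b]\subset J$ and $\delta>0$. For all large $n$, the operators \eqref{eq:trial} satisfy $N(\cM_n^\lambda,I)\le N(\cM^\lambda,I_\delta)$ for every $\lambda$.
\end{proposition}
\begin{proof}
Let $\cE_n$ be the projection onto $\spn(e_1,\dots,e_n)$, and let $\cT_n=\cE_n\cT|_{\cE_n\HH}$. Since $\cT-\cC$ is diagonal,
\[
\kappa_n:=\sup_\lambda\norm{(1-\cE_n)\cT\cE_n}\le\sup_\lambda\norm{(1-\cE_n)\cC}\longrightarrow0,
\]
by the compactness of $\cC^\lambda$ and Dini's theorem. It follows that
\begin{equation}\label{eq:psi}
\sup_\lambda\norm{\psi(\cT)\cE_n-\psi(\cT_n)\cE_n}\longrightarrow0
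\end{equation}
for every polynomial $\psi$, and hence for every continuous $\psi$ on $[0,1]$.

Choose $\eta>0$ such that $X=(\phi(a)-2\eta,\phi(b)+2\eta)$ lies in $(0,1)$ and $\phi^{-1}(X)\subset I_\delta$. The function $F(s)=(s-b)(1+s^2)^{-1/2}$ is bounded, and it is at least some $c>0$ where $\phi(s)\ge\phi(b)+\eta/2$. Let $\psi$ equal $\inf F$ up to $\phi(b)+\eta/2$, equal $c$ from $\phi(b)+\eta$ on, and be linear in between. Then $\psi\circ\phi\le F$.

Let $y$ lie in the spectral subspace of $\cT_n$ for $(\phi(b)+\eta,\infty)$. Then $\cB y\in\HH_n$, and by \eqref{eq:psi}
\[
\ip{(\cM_n-b)\cB y}{\cB y}=\ip{F(\cM)y}{y}\ge\ip{\psi(\cT)y}{y}\ge\tfrac c2\norm{y}^2
\]
for all large $n$, uniformly in $\lambda$ and $y$. Therefore
\[
N(\cM_n,(b,\infty))\ge N(\cT_n,(\phi(b)+\eta,\infty)).
\]
Symmetrically, $N(\cM_n,(-\infty,a))\ge N(\cT_n,(-\infty,\phi(a)-\eta))$. Both operators act in dimension $n$, so
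\[
N(\cM_n,I)\le N(\cT_n,[\phi(a)-\eta,\phi(b)+\eta]).
\]
Finally, $\norm{\cT y-\cT_ny}\le\kappa_n\norm{y}$ on $\cE_n\HH$. Once $\kappa_n<\eta$, the min--max principle \eqref{eq:minmax}, applied at the midpoint of $X$, bounds the right-hand side by $N(\cT,X)$. This equals $N(\cM,\phi^{-1}(X))\le N(\cM,I_\delta)$.
\end{proof}

\section{Block operators: proof of Theorem \ref{thm:block}}\label{sec:block}
Write $\cM_\infty^\lambda=\cM^\lambda$. Let $\lambda_j\to\lambda$ and $n_j\to\infty$, where $n_j=\infty$ is allowed, and put $\cS_j=\cM_{n_j}^{\lambda_j}$.

\emph{1) We have $\cS_j\tosr\cM^\lambda$.} For $z\in\{i,-i\}$ the forms $\mathfrak a_\pm^\lambda+z$ are norm continuous and uniformly coercive on $\VV_\pm$. By the Lax--Milgram theorem, $(\cA_\pm^\lambda+z)^{-1}u$ is continuous in $\lambda$ with values in $\VV_\pm$. By Dini's theorem its distance in $\VV_\pm$ from $\HH_{\pm,n}^\lambda$ tends to zero uniformly in $\lambda$. C\'ea's lemma then gives the claim when $\cK=0$, and Lemma \ref{lem:src}(4) gives it in general. In particular $\cM^\lambda$ is strong resolvent continuous and $\cM_n^\lambda$ is an approximation.

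\emph{2) For $t\in J$ there are no unit vectors $u_j\tow0$ with $(\cS_j-t)u_j\to0$.} Otherwise, pair $(\cS_j-t)u_j$ with $(u_j^+,-u_j^-)$, which lies in the same trial space, and take real parts. The off-diagonal blocks cancel, leaving
\begin{multline*}
\mathfrak a_+^{\lambda_j}[u_j^+]+\mathfrak a_-^{\lambda_j}[u_j^-]+\ip{\cK_{++}^{\lambda_j}u_j^+}{u_j^+}-\ip{\cK_{--}^{\lambda_j}u_j^-}{u_j^-}\\
=t\,(\norm{u_j^+}^2-\norm{u_j^-}^2)+o(1).
\end{multline*}
So $u_j^\pm$ is bounded in $\VV_\pm$, and hence weakly null there. By \eqref{eq:onesided} and $\cA_\pm^\lambda\ge1$, the lower limit of the left-hand side is at least $1$. The right-hand side is at most $|t|+o(1)$, and it equals $t+o(1)$ if $\HH_-=\{0\}$. This is a contradiction. The case $\cS_j=\cM^\lambda$ shows that the spectrum in $J$ is discrete.

\emph{3) Counting.} For $t\in J$ let $k_t=\dim\ker(\cM^\lambda-t)$. There is $\eta>0$ such that $N(\cS_j,(t-\eta,t+\eta))\le k_t$ for large $j$. If not, along a subsequence there would be unit vectors $u_j$ orthogonal to this kernel with $(\cS_j-t)u_j\to0$. They would be weakly null by Lemma \ref{lem:src}(3), contradicting step 2. Cover a compact interval $I\subset J$ by finitely many such intervals with distinct centres in $I$. For large $j$ we obtain
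\[
N(\cS_j,I)\le N(\cM^\lambda,I)\le N(\cM^{\lambda_j},I_\delta).
\]
The second inequality follows from Lemma \ref{lem:src}(2), since the middle term is finite. The first inequality with $n_j=\infty$ is (ii). The two together give \eqref{eq:upper} with $m=\infty$, by the compactness of $[0,1]$. Lemma \ref{lem:usc} gives \eqref{eq:lower}. This proves Theorem \ref{thm:block}.

\section{An application: coupled Schr\"odinger operators}\label{sec:application}
We return to \eqref{eq:model}, with $J=(-1,1)$ and no compactness assumption on $\cK^\lambda$. The family is strong resolvent continuous by Lemma \ref{lem:src}(4), and (iii) holds automatically. Let $\{f_j\}$ consist of the Hermite functions in the two components. These span a core of every $\cM^\lambda$. If \eqref{eq:onesided} holds, Theorem \ref{thm:block} says that one may simply truncate in this basis.

For the general case, call the continuous functions $\ip{\cM^\lambda f_j}{f_k}$ and $\ip{\cM^\lambda f_j}{\cM^\lambda f_k}$ the \emph{data}. We allow an algorithm to request polynomials, with coefficients in $\mathbb Q+i\mathbb Q$, that approximate any of the data to any prescribed uniform accuracy.

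\begin{corollary}\label{cor:problem}
The family \eqref{eq:model} has an approximation whose spectra converge uniformly in $(-1,1)$ if and only if (i) holds. Convergence with multiplicity can be achieved if and only if (ii) holds, and it can then be achieved by a Galerkin approximation. For each of the two kinds of convergence there is one algorithm which, whenever such an approximation exists, computes one from the data, as a sequence of Hermitian matrices polynomial in $\lambda$.
\end{corollary}
\begin{proof}
Only the last statement goes beyond Theorem \ref{thm:main}. We certify spectrum by means of $\norm{(\cM-t)v}$, as is done for single operators in \cite{DP,Hansen}. Put $m=1$ or $m=\infty$, as appropriate. For a bounded open interval $X$ let $N_r(\lambda,X)$ be the number of negative eigenvalues, on $\cP_r\HH$, of the first form in \eqref{eq:minmax} for $\cM^\lambda$ and $X$. It is lower semi-continuous in $\lambda$, and it increases to $N(\cM^\lambda,X)$ as $r\to\infty$.

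Given $n$, we look for $r$, $q\ge n$ and a Hermitian matrix $\cS^\lambda$ on $\cP_q\HH$, with entries in $(\mathbb Q+i\mathbb Q)[\lambda]$, such that for all $\lambda$
\begin{equation}\label{eq:certificate}
\begin{aligned}
&\min\{m,N(\cS^\lambda,I)\}\le N_r(\lambda,I_\delta)&&\text{for the first $n$ test pairs},\\
&\norm{(\cS^\lambda+i)^{-1}\cP_q(\cM^\lambda+i)f_j-f_j}<1/n&&\text{for }j\le n.
\end{aligned}
\end{equation}
Any sequence of solutions will do. The second line gives \eqref{eq:consistent}, because the $(\cM^\lambda+i)f_j$ are fields with dense span. The first gives \eqref{eq:upper}, and Lemma \ref{lem:usc} gives \eqref{eq:lower}.

A sufficiently late term of the approximation in Theorem \ref{thm:main}(a) or (b) satisfies the second line, as \eqref{eq:consistent} is uniform for $u$ in compact sets. It satisfies the first for some $r$, because the sets of $\lambda$ where that line holds are open, increase with $r$, and cover $[0,1]$. Now \eqref{eq:certificate} is an open semialgebraic condition, with rational coefficients, on the entries of $\cS^\lambda$ and the values of finitely many data. So it has a polynomial solution, and this remains a solution under uniformly small changes of the data.

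Enumerate all choices of $r$, $q$, $\cS$ and an accuracy $1/l$. For each, request the relevant data to accuracy $1/l$. Test whether \eqref{eq:certificate} holds for every $\lambda\in[0,1]$ and all values within $1/l$ of the polynomials received. This is decidable by Tarski's theorem \cite{Tarski}. By the previous paragraph some choice passes the test, and we output the first that does.
\end{proof}

This algorithm is an exhaustive search, and we make no claim about its efficiency. We finish by showing that the conditions are not vacuous, and that no rule acting on one value of $\lambda$ at a time can replace the construction.

Let $\HH_0$ be the spectral subspace of $\cA$ for $[-2,2]$, which has infinite dimension. Given any bounded, self-adjoint, strongly continuous family $\cT^\lambda$ on $\HH_0$, put $\cK^\lambda=(\cT^\lambda-\cA|_{\HH_0})\oplus0$. Then $\cM^\lambda=\cT^\lambda\oplus\cA|_{\HH_0^\perp}$ has the same spectrum in $(-1,1)$ as $\cT^\lambda$, with the same multiplicities. In this sense Problem \ref{prob} contains every bounded family.

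\begin{example}
Let $\Pi^\lambda$, for $\lambda>0$, be the projection onto a continuous unit vector that tends weakly to $0$ as $\lambda\to0$, and let $\Pi^0=0$. This family is strongly continuous. In $J=(-1,1)$, the family $1-\Pi^\lambda$ violates (i), so the answer to Problem \ref{prob} can be negative. Its direct sum with the zero operator on $\C$ satisfies (i) but not (ii). The family $1-2\Pi^\lambda$, taken on its own, satisfies (ii) but not (iii). Thus the three parts of Theorem \ref{thm:main} describe three different classes.
\end{example}

\begin{example}\label{ex:loop}
On $\ell^2(\mathbb Z)$ let $\cD^\lambda$ be diagonal, with entry $2\lambda-1$ at $k=0$ and $\operatorname{sgn}k$ at $k\ne0$. Write the right shift as $e^{i\cZ}$ with $\cZ$ bounded and self-adjoint, and put $\cT^\lambda=e^{i\lambda\cZ}\cD^\lambda e^{-i\lambda\cZ}$. This family is analytic in norm, and $\cT^1=\cT^0$. The corresponding family \eqref{eq:model} satisfies (ii) and $\cM^1=\cM^0$. Its spectrum in $(-1,1)$ is $\{2\lambda-1\}\cap(-1,1)$.

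Take any approximation whose spectra converge uniformly in $(-1,1)$. The points $\lambda$ for $\lambda\le\frac12$, and $\lambda-1$ for $\lambda\ge\frac12$, stay at distance at least $\frac12$ from $\spec(\cM^\lambda)$. For large $n$ no eigenvalue of $\cM_n^\lambda$ meets them, and therefore
\[
N(\cM_n^0,(-\infty,0))-N(\cM_n^1,(-\infty,0))=N(\cM_n^{1/2},(-\tfrac12,\tfrac12))\ge1.
\]
So $\cM_n^0$ and $\cM_n^1$ are not unitarily equivalent, although $\cM^0=\cM^1$. This rules out every scheme in which $\cM_n^\lambda$ is determined by $n$ and the operator $\cM^\lambda$, and in particular every Galerkin scheme with trial spaces independent of $\lambda$. It also shows that Theorem \ref{thm:main} fails for families parametrised by a circle. The norm continuous family $re^{2\pi i\lambda}\mapsto r\cT^\lambda$ shows that it fails for a disc.
\end{example}

\end{document}
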